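\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A sharp Onsager exponent for renormalized solutions\\ to the Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Vlasov equation with a nonsmooth electromagnetic field and an integrable damping term. We prove that, when the field is only square integrable, every bounded distributional solution which is H\"older continuous in the velocity with exponent larger than $1/4$ is renormalized. No regularity in the position is required. For fields in $H^\beta$, $0\le\beta<1/2$, the exponent is $(1-2\beta)/(4+4\beta)$. This value is optimal: below it we construct nonnegative H\"older solutions which are not unique and do not conserve their $L^2$ norm. In particular, the Onsager-type conditions of Eyink and of Bardos, Besse and Nguyen are not sharp. The main tool is a square root cancellation for the force along the trajectories of a generalized flow, which holds even though these trajectories may fail to be unique.
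\end{abstract}

\section{Introduction}

This paper is about the Vlasov equation
\begin{equation}\label{vlasov}
\partial_t f+v\cdot\nabla_x f+\nabla_v\cdot(Ff)=cf,\qquad F(t,x,v)=E(t,x)+B(t,x)v,
\end{equation}
where $x,v\in\R^d$, $E$ is a vector field, $B$ is a field of antisymmetric matrices, and $c=c(t,x,v)$ is a damping term. It is the continuity equation of the divergence-free field $(v,F)$ in phase space. A solution is called renormalized when it obeys the chain rule. For $c=0$ this means that all the entropies $\Gamma(f)$ are locally conserved.

By the work of DiPerna and Lions \cite{DL}, Bouchut \cite{Bou} and Ambrosio \cite{Amb}, bounded solutions are renormalized if the field has one derivative, in the Sobolev or in the $BV$ sense. Colombo, Crippa and Spirito \cite{CCS} showed that this property is what is needed for well-posedness even when the damping is merely integrable. For Newton's equation, Champagnat and Jabin \cite{CJ} constructed a unique flow for bounded forces in $H^{3/4}$. However, in the global weak solutions of the Vlasov--Maxwell system \cite{DLVM} the energy controls only the $L^2$ norm of the field.

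For such fields one expects a statement like Onsager's for ideal fluids: entropies should be conserved above a critical regularity of the solution, and not below it. Eyink \cite{Ey} put this question at the centre of his theory of dissipative anomalies in nearly collisionless plasmas. With commutator estimates of the type of \cite{CET}, he proved conservation when $f$ and the field have a common regularity exponent larger than $\sqrt5-2$. Bardos, Besse and Nguyen \cite{BBN} proved that $f$ is renormalized if it has $\alpha$ derivatives in $(x,v)$, the field has $\beta$ derivatives, and
\begin{equation}\label{bbn}
\alpha>\frac{1-\beta}{3+\beta}.
\end{equation}
These conditions are sufficient, and both papers leave open whether they are necessary.

We determine the critical exponent for H\"older regularity in the velocity, which is the variable in which collisions dissipate entropy. It is
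\begin{equation}\label{crit}
\sigma_*(\beta)=\frac{1-2\beta}{4+4\beta}.
\end{equation}
Formally it arises as follows. The part of the field with spatial frequency $k$ has size $k^{-\beta}$. A commutator estimate allows it to change the velocity of a particle by $k^{-\beta}\tau$ in a time $\tau$. But a typical particle crosses $k\tau$ wavelengths in that time, so that one expects the smaller change
\begin{equation}\label{kick}
|\Delta v|\approx k^{-\beta}(\tau/k)^{1/2}.
\end{equation}
The position is affected at scale $1/k$ when $k\tau|\Delta v|\approx1$. This gives $\tau\approx k^{-(1-2\beta)/3}$, which is Dupree's resonance broadening time \cite{Dup}, and $|\Delta v|\approx k^{-(2+2\beta)/3}$. If $f$ is $C^\sigma$ in $v$, the flux of $f^2$ through this scale is at most $|\Delta v|^{2\sigma}/\tau$. It tends to zero as $k\to\infty$ exactly when $\sigma>\sigma_*(\beta)$.

There are two obstacles to making this rigorous. The first is that \eqref{kick} is a computation for straight lines, while the true trajectories are bent by the very field that we want to average, and need not be unique. We prove \eqref{kick}, up to an error which is small in $L^1$, for every measure-preserving generalized flow. The proof is an induction on the time scale, which uses only that nearby trajectories are almost free \emph{relative to each other}. The second obstacle is that a distributional solution need not be constant along these trajectories. We show that its Littlewood--Paley pieces nevertheless have half a derivative in time along them. This is just enough to integrate the force against them, in the spirit of the sewing lemma \cite{FLP} and of averaging along irregular curves \cite{CG}. We insert the result in an energy identity with a multiplier of the kind introduced by Jabin, Lin and Tadmor \cite{JLT} for averaging lemmas.

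Optimality is proved by convex integration \cite{DS}, with errors localized in time as in \cite{Is}. The building block is a plasma echo \cite{GOM}, triggered by a wave whose phase velocity sweeps through the velocities of the particles. Such a wave attains \eqref{kick}.

The paper is organized as follows. Section~\ref{sec:main} contains the definitions and the two main theorems. In Section~\ref{sec:av} we prove the rigorous form of \eqref{kick}. Section~\ref{sec:ren} is devoted to the renormalization theorem and Section~\ref{sec:non} to the counterexample.

\section{Preliminaries and statement of the main results}\label{sec:main}

Let $\Omega=(0,T)\times\Omega_x\times\Omega_v$, where $\Omega_x,\Omega_v\subset\R^d$ are open, and let $\T=\R/2\pi\Z$. We write $A\lesssim A'$ if $A\le CA'$, with a constant that does not depend on the frequencies and on the time scales involved.

\begin{definition}
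A bounded distributional solution $f$ of \eqref{vlasov} in $\Omega$ is \emph{renormalized} if, for every $\Gamma\in C^1(\R)$,
\[
\partial_t\Gamma(f)+v\cdot\nabla_x\Gamma(f)+\nabla_v\cdot(F\,\Gamma(f))=cf\,\Gamma'(f)\qquad\text{in }\mathcal D'(\Omega).
\]
\end{definition}

We shall use the superposition principle, see \cite[Theorem 8.2.1]{AGS}, in the following form.

\begin{theorem}\label{thm:sup}
Let $b(t,z)$ be an integrable, divergence-free vector field on a flat torus. Then there is a probability measure on the absolutely continuous solutions of $\dot Z_t=b(t,Z_t)$ under which $Z_t$ is uniformly distributed for every $t$.
\end{theorem}

Our first result gives the renormalization property above the exponent \eqref{crit}. It also gives an improvement when some regularity in $x$ is known.

\begin{theorem}\label{thm:main}
Let $0\le\beta<1/2$ and $0<\sigma<1$. Let $E,B\in L^2((0,T);H^\beta(\Omega_x))$ and $c\in L^1(\Omega)$. Let $f\in L^\infty(\Omega)$ be a distributional solution of \eqref{vlasov} such that
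\begin{equation}\label{holder}
|f(t,x,v)-f(t,x,v')|\le C|v-v'|^\sigma .
\end{equation}
Then $f$ is renormalized in each of the following cases:
\begin{itemize}
\item[(a)] $\sigma>\sigma_*(\beta)$;
\item[(b)] $f\in L^2_{t,v}H^\alpha_x$ for some $\alpha\in(0,1/2)$ with $2(1-2\alpha)(1-\sigma)<1+2\beta$.
\end{itemize}
\end{theorem}

The second result shows that the exponent in (a) cannot be lowered.

\begin{theorem}\label{thm:non}
Let $d\ge1$, $0\le\beta<1/2$, $0<\sigma<\sigma_*(\beta)$ and $0<\alpha<(1-2\beta)/6$. There is $E\in C([0,1];C^\beta\cap H^\beta(\T^d))$ such that \eqref{vlasov}, with $B=0$ and $c=0$, has two different solutions with the same smooth initial datum. Both are nonnegative, bounded and compactly supported in $[0,1]\times\T^d\times\R^d$, and satisfy
\[
|f(t,x,v)-f(t,x',v')|\le C\big(|x-x'|^\alpha+|v-v'|^\sigma\big).
\]
One of them does not conserve $\int f^2\,dx\,dv$, and so is not renormalized.
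\end{theorem}

\begin{remark}
The case $\beta=0$ of Theorem~\ref{thm:main} applies to the nonrelativistic Vlasov--Maxwell system. Every bounded weak solution of finite energy which satisfies \eqref{holder} with $\sigma>1/4$ is renormalized. In the H\"older scale, (a) improves \eqref{bbn} for every $\beta$ and removes the assumption of regularity in $x$.
\end{remark}

\begin{remark}
We leave two questions open. First, the field in Theorem~\ref{thm:non} is prescribed, so we do not claim optimality within the solutions of a self-consistent system. Second, a small gap remains if the same exponent is imposed in $x$ and in $v$. When $f$ and the field are all of class $C^\alpha$, part (b) gives conservation for $\alpha>1-\sqrt3/2\approx0.134$, in place of $\sqrt5-2\approx0.236$, while Theorem~\ref{thm:non} gives counterexamples for $\alpha<1/8$.
\end{remark}

\section{Averaging along trajectories}\label{sec:av}

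In this section and in the next one $U=(E,B)$ belongs to $L^2(\R;H^\beta(\T^d))$ and vanishes for $t\notin(0,T)$. The letters $k,n,N$ denote powers of $2$. We say that $g\in L^2(\R\times\T^d)$ \emph{has frequency $k$} if its spectrum in $x$ lies in $\{k/2\le|\xi|\le2k\}$, or in $\{|\xi|\le2\}$ if $k=1$. We write $U=\sum_nU_n$, where $U_n$ has frequency $n$ and $\|U_n\|_2\lesssim n^{-\beta}$.

Fix $R>2$ and a smooth function $e$ on the torus $(\R/4R\Z)^d$ which equals $|v|^2/2$ for $|v|\le R$. The field $(\nabla e,E+B\nabla e)$ is divergence-free and coincides with $(v,F)$ for $|v|\le R$. Let $\PP$ be a measure on its trajectories $Z=(X,V)$ given by Theorem~\ref{thm:sup}. We extend the trajectories to all times by free motion. For a function $Y$ of $(t,Z)$ we set
\[
\|Y\|_p^p=\int_\R\EE|Y(t,Z)|^p\,dt .
\]
If $Y=h(t,Z_t)$, this norm is a fixed multiple of the $L^p$ norm of $h$. Given $\chi\in C_c^\infty(\{|v|<R\})$, let
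\[
J_g(t,\tau)=\sup_{0\le s\le\tau}\Big|\int_t^{t+s}\chi(V_r)\,g(r,X_r)\,dr\Big| .
\]

\begin{proposition}\label{prop:kick}
Let $\eps>0$ and $0<\tau\le1$, and let $g$ have frequency $k$. Then $J_g(\cdot,\tau)\le J'+J''$, where $J',J''\ge0$ and
\begin{align}
\|J'\|_2&\lesssim k^\eps(\tau/k)^{1/2}\|g\|_2,\label{J1}\\
\|J''\|_1&\lesssim k^\eps\min\big\{k^{-\beta}\tau^2+k^{-1/2}\tau^{3/2},\ k^{-1/4}\tau\big\}\|g\|_2 .\label{J2}
\end{align}
\end{proposition}

\begin{proof}
Since $\|J_g\|_2\lesssim\tau\|g\|_2$, we may assume that $k$ is large. Let $M=\lceil k^\eps\rceil$, with $\eps$ small. We write $A\lessapprox A'$ if $A\lesssim k^{C\eps}A'$ with $C$ independent of $\eps$. Let $\tau_j=M^{j+1}/k$, for the boundedly many $j\ge0$ such that $\tau_j\le M$. An interval of \emph{level $j$} is an interval $I=[t,t+\tau_j]$. If $j\ge1$ it splits into $M$ intervals $I_0,\dots,I_{M-1}$ of level $j-1$, which we call its children.

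\smallskip
{\it Step 1: good intervals.}
Let $I=[t,t+\tau_j]$ with $j\ge1$. We say that a trajectory $Z$ is \emph{calm} on $I$ if $\int_I|U(s,X_s)|\,ds\le M^{-3}$. Two trajectories $Z,\bar Z$ are \emph{neighbours} if
\[
Z_t-\bar Z_t\in Q=\{(y,w):|y|\le M/k,\ |w|\le M/(k\tau_j)\},
\]
and they are \emph{parallel} if
\begin{equation}\label{parallel}
\big|\dot X_s-\dot{\bar X}_s-(V_t-\bar V_t)\big|\le\frac1{Mk\tau_j}\qquad\text{for all }s\in I .
\end{equation}
Every interval of level $0$ is declared \emph{good} for every trajectory. An interval of level $j\ge1$ is good for $Z$ if $Z$ is calm on it, its children are good for $Z$, and at least half (in $\PP$-measure) of the neighbours $\bar Z$ of $Z$ have the following two properties: $\bar Z$ is parallel to $Z$, and the children are good for $\bar Z$. Otherwise the interval is \emph{bad}. We claim that, for every $I$ of level $j$ and every $g$ of frequency $k$,
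\begin{equation}\label{restr}
\EE\Big[\one_{\{I\text{ good}\}}\Big|\int_Ig(s,X_s)\,ds\Big|^2\Big]\le C_j\frac Mk\|g\|^2_{L^2(I\times\T^d)} .
\end{equation}

For $j=0$ this is the Cauchy--Schwarz inequality. Assume it for $j-1$ and set
\[
H_l(\bar Z;y,w)=\int_{I_l}g\big(s,\bar X_s+y+(s-t)w\big)\,ds,\qquad H=\sum_lH_l .
\]
If $\bar Z$ is a parallel neighbour of $Z$, then $H(\bar Z;Z_t-\bar Z_t)=\int_Ig(s,X_s+a(s))\,ds$, where $|a|\le(Mk)^{-1}$ and $|\dot a|\le(Mk\tau_j)^{-1}$. We expand $g$ in its Taylor series and integrate by parts on each $I_l=[t_l,t_{l+1}]$. With $K_{\nu,l}(s)=\int_{t_l}^s\partial^\nu g(r,X_r)\,dr$, we obtain
\[
\Big|H(\bar Z;Z_t-\bar Z_t)-\int_Ig(s,X_s)\,ds\Big|\le\mathcal R(Z):=\sum_l\sum_{\nu\ne0}\frac{2^{|\nu|}}{\nu!\,(Mk)^{|\nu|}}\Big(|K_{\nu,l}(t_{l+1})|+\frac1{|I_l|}\int_{I_l}|K_{\nu,l}|\Big).
\]
The inductive hypothesis applies to $\one_{[t_l,s]}\partial^\nu g$. Together with Bernstein's inequality, it shows that $\EE[\one_{\{I\text{ good}\}}\mathcal R^2]$ is bounded by the right-hand side of \eqref{restr}. We now average over the neighbours given by the definition of good interval. Since $Z_t$ is uniformly distributed, it remains to bound
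\begin{equation}\label{avH}
\bar\EE\Big[\one_{\{\text{all }I_l\text{ good for }\bar Z\}}\frac1{|Q|}\int_Q|H(\bar Z;y,w)|^2\,dy\,dw\Big].
\end{equation}
Let $W$ be a Schwartz function with $|W|\ge1$ on $Q$, $\int|W|^2\lesssim|Q|$, and spectrum in $\{|\xi|\le k/(4M),\ |\eta|\le k\tau_{j-1}/4\}$. The spectrum of $WH_l$ in $(y,w)$ is contained in
\[
\{|\xi|\ge k/4,\ |\eta-l\tau_{j-1}\xi|\le3k\tau_{j-1}\}.
\]
These sets have bounded overlap, hence $\int|WH|^2\lesssim\sum_l\int|WH_l|^2$. For fixed $(y,w)$ the inductive hypothesis applies to $g(s,\cdot+y+(s-t)w)$ on $I_l$. This bounds \eqref{avH} and proves \eqref{restr}.

\smallskip
{\it Step 2: the splitting.}
An initial segment of $I$ is a union of $O(\log k)$ dyadic subintervals of $I$ and of one interval shorter than $\tau_0$. We apply \eqref{restr} to the restrictions of $g$ to all the dyadic subintervals, and the Cauchy--Schwarz inequality to the last piece. Moreover, $\chi(V)$ has bounded variation on $I$ if $Z$ is calm. Therefore
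\begin{equation}\label{restr2}
\big\|\one_{\{[t,t+\tau_j]\text{ good}\}}J_g(t,\tau_j)\big\|_2\lessapprox(\tau_j/k)^{1/2}\|g\|_2 .
\end{equation}
For $r<R$ define
\[
p_j(r)=\int_\R\PP\big([t,t+\tau_j]\text{ is bad and }|V_s|\le r\text{ for some }s\in[t,t+\tau_j]\big)\,dt .
\]
Only intervals which meet $(0,T)$ contribute, so $p_j(r)\lessapprox1$.

If $\tau\le\tau_0$ we take $J'=J_g$ and $J''=0$. Otherwise let $\tau_{j-1}<\tau\le\tau_j$, and let $J'$ be the function estimated in \eqref{restr2}. If $[t,t+\tau_j]$ is bad, we pass to its children, and we continue until we reach good intervals. Let $J''$ be the sum of $J_g$ over these good intervals, each of which has a bad parent. If $\chi$ is supported in $\{|v|\le r\}$, then \eqref{restr2} and the Cauchy--Schwarz inequality give
\begin{equation}\label{split}
\|J'\|_2\lessapprox(\tau/k)^{1/2}\|g\|_2,\qquad
\|J''\|_1\lessapprox\tau\|g\|_2\max_{1\le i\le j}\Big(\frac{p_i(r)}{k\tau_i}\Big)^{1/2}.
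\end{equation}

\smallskip
{\it Step 3: the cause of bad intervals.}
Consider the measure $dt\,d\PP(Z)\,d\PP(\bar Z)/|Q|$, restricted to pairs of neighbours on $[t,t+\tau_j]$. Its two marginals are fixed multiples of $dt\,d\PP$. Let $q_j(r)$ be the measure of the set where $|V_t|\le r$ and the two trajectories are calm but not parallel. The set where one of them is not calm has measure $\lesssim M^6\tau_j^2$. The velocities of neighbours differ by at most $1/M$, and the velocity of a calm trajectory varies by $O(M^{-3})$. Hence Markov's inequality gives $p_j(r)\lesssim Mp_{j-1}(r')+q_j(r')+M^6\tau_j^2$ for $r<r'<R$ and $k$ large. Since $p_0=0$, we deduce
\begin{equation}\label{pq}
p_j(r)\lessapprox\max_{1\le i\le j}\frac{\tau_j}{\tau_i}\big(q_i(r')+\tau_i^2\big),\qquad r<r'<R.
\end{equation}

Take a pair counted by $q_j$ and write $\tau=\tau_j$. Both trajectories stay in $\{|v|<R\}$, so that $y=X-\bar X$ satisfies
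\begin{equation}\label{rel}
\dot y(s)-\dot y(t)=\int_t^s\big[E(X)-E(\bar X)+(B(X)-B(\bar X))V\big]\,dr+\int_t^sB(\bar X)\dot y\,dr .
\end{equation}
Up to the first time $s$ at which equality holds in \eqref{parallel}, we have $|\dot y|\le2M/(k\tau)$ and $|y|\le3M/k$. The last integral is then at most $2/(M^2k\tau)$. So at that time the first integral has modulus at least $1/(2Mk\tau)$. Bounding it by $C\int_I(|U(X)|+|U(\bar X)|)$, we find $q_j\lessapprox k\tau_j^2$. Hence $p_j\lessapprox\min\{1,k\tau_j^2\}$, and \eqref{split} gives
\begin{equation}\label{crude}
\|J''\|_1\lessapprox k^{-1/4}\tau\|g\|_2 .
\end{equation}

We need a finer bound for the same integral. The factor $V$ is bounded and has bounded variation, so it can be removed by an integration by parts. Choose $\chi$ equal to $1$ on a ball which contains both velocities. For $n\ge k/M$ the contribution of $U_n$ is $\lesssim J_{U_n}(Z)+J_{U_n}(\bar Z)$. For $n<k/M$ we expand $U_n(X-y)$ in powers of $y$ and integrate by parts, which gives the bound $C\sum_{\nu\ne0}(6M/k)^{|\nu|}J_{\partial^\nu U_n}(Z)/\nu!$. We conclude that
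\begin{equation}\label{Yn}
\frac1{Mk\tau}\lesssim\sum_nY_n .
\end{equation}
Here $Y_n$ is a sum of terms $J_g(t,\tau)$, evaluated at $Z$ or at $\bar Z$. The functions $g$ have frequency $n$ and the sum of their $L^2$ norms is $\lesssim Mn^{-\beta}\min\{1,n/k\}$.

\smallskip
{\it Step 4: iteration.}
Let $\pi_k(\tau)=k^{1-2\beta}\tau^3+\tau^2$. We claim that for $\theta=1,\frac12,\frac14,\dots$, for all $r<R$, all large $k$ and all $j$,
\begin{equation}\label{Htheta}
p_j(r)\lessapprox\pi_k(\tau_j)\,(k^{2\beta}/\tau_j)^\theta ,
\end{equation}
where the exponent $C$ in $\lessapprox$ may depend on $\theta$. For $\theta=1$ this follows from $p_j\lessapprox k\tau_j^2$. Assume \eqref{Htheta}. The function $\pi_k(s)s^{-1-\theta}$ is nondecreasing, so \eqref{split} yields
\begin{equation}\label{Jtheta}
\|J''\|_1\lessapprox\big(k^{-\beta}\tau^2+k^{-1/2}\tau^{3/2}\big)(k^{2\beta}/\tau)^{\theta/2}\|g\|_2 .
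\end{equation}
The claim is trivial for $\tau_j\ge1$, so let $\tau=\tau_j\in[1/k,1]$. We split every term of \eqref{Yn} at its own frequency $n$, and obtain $\sum_nY_n\le Y'+Y''$. We use \eqref{Jtheta} for $n\le k^{20}$ and \eqref{crude} for $n>k^{20}$. The latter frequencies contribute $\lessapprox k^{-4}\tau$ to $\|Y''\|_1$. Since $0\le\beta<1/2$, in the other sums the term $n=k$ is the largest, up to a factor $k^{C\eps}$. Thus
\[
\|Y'\|_2\lessapprox k^{-\beta}(\tau/k)^{1/2},\qquad
\|Y''\|_1\lessapprox\big(k^{-2\beta}\tau^2+k^{-\beta-1/2}\tau^{3/2}\big)(k^{2\beta}/\tau)^{\theta/2}.
\]
By \eqref{Yn}, and since $k^{1/2-\beta}\tau^{5/2}\le\pi_k(\tau)$,
\[
q_j\lessapprox(k\tau)^2\|Y'\|_2^2+k\tau\|Y''\|_1\lessapprox\pi_k(\tau)(k^{2\beta}/\tau)^{\theta/2}.
\]
Now \eqref{pq} gives \eqref{Htheta} with $\theta/2$, and the claim is proved.

Finally, $J''=0$ for $\tau\le1/k$, and otherwise $(k^{2\beta}/\tau)^{\theta/2}\le k^\theta$. We choose first $\theta$ and then $\eps$ small. The proposition follows from \eqref{split}, \eqref{crude} and \eqref{Jtheta}.
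\end{proof}

\section{Renormalization}\label{sec:ren}

Theorem~\ref{thm:main} is local, so we can multiply $f$, $E$ and $B$ by cutoff functions. We may then assume that $U$ is as in Section~\ref{sec:av}, that $f$ has compact support in $(0,T)\times\T^d\times\{|v|<R-2\}$, and that
\begin{equation}\label{local}
\partial_tf+v\cdot\nabla_xf+\cD f=S\in L^1,\qquad\cD=F\cdot\nabla_v .
\end{equation}
The operator $\cD$ is antisymmetric for the scalar product $\la\cdot,\cdot\ra$ of $L^2(\R\times\T^d\times\R^d)$. The variables dual to $(x,v)$ are $(\xi,\eta)$. We denote by $m(D)$, $\varphi_N$ and $\psi_\Lambda$ the Fourier multipliers with symbols $m(\xi,\eta)$, $\varphi(\xi/N)$ and $\psi(\eta/\Lambda)$. The letter $\varphi$ always stands for a function in $C_c^\infty(\R^d)$ and $\psi$ for one in $C^\infty_c(\R^d\setminus\{0\})$, and estimates are uniform on bounded sets of such functions. By \eqref{holder},
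\begin{equation}\label{amp}
\|\psi_\Lambda f\|_\infty\lesssim\Lambda^{-\sigma},\qquad
\|[\cD,\psi_\Lambda]f\|_2\lesssim\Lambda^{-\sigma}.
\end{equation}
Indeed $[\cD,\psi_\Lambda]$ is a sum of entries of $B$ times multipliers of the same type as $\psi_\Lambda$.

Our aim is to bound the quantity
\[
\Phi(k,\Lambda)=\frac k\Lambda\,\big\|\one_{\{k\le|\xi|<2k,\ |\eta|\le\Lambda\}}\hat f\big\|_2^2,\qquad\Lambda\ge1,
\]
which controls the flux of $f^2$ through the velocity frequency $\Lambda$. Fix a radial cutoff $0\le\rho\le1$, equal to $1$ for $|\eta|\le1$ and to $0$ for $|\eta|\ge2$. Fix also a radial cutoff $\varphi^0\ge0$, equal to $1$ for $1\le|\xi|\le2$ and supported in $\{1/2\le|\xi|\le4\}$. For $1\le\Lambda_0\le L$ let
\[
m(\xi,\eta)=\varphi^0(\xi/k)\,\frac{\xi\cdot\eta}{k(\Lambda_0^2+|\eta|^2)^{1/2}}\,\rho(\eta/L),\qquad
\mathcal E(k,L)=\frac kL\big\|\one_{\{k/2\le|\xi|\le4k,\ |\eta|\ge L\}}\hat f\big\|_2^2 .
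\]

\begin{lemma}\label{lem:energy}
If $1\le\Lambda_0\le L$, then $\Phi(k,\Lambda_0)\lesssim\mathcal E(k,L)+|\la f,\cD m(D)f\ra|+\Lambda_0^{-\sigma}$. If $\Lambda_0>L$, then $\Phi(k,\Lambda_0)\le\Phi(k,L)+\mathcal E(k,L)$.
\end{lemma}

\begin{proof}
The second statement is obvious. For the first one we test \eqref{local} with $m(D)f$ and obtain
\[
\la(\xi\cdot\nabla_\eta m)(D)f,f\ra=2\la f,\cD m(D)f\ra+2\la S,m(D)f\ra .
\]
The Hessian of $(\Lambda_0^2+|\eta|^2)^{1/2}$ is nonnegative, and it is $\gtrsim1/\Lambda_0$ for $|\eta|\le\Lambda_0$. The derivative of $\rho(\eta/L)$ contributes $O(\mathcal E(k,L))$. Finally, a dyadic decomposition in $\eta$ and \eqref{amp} give $\|m(D)f\|_\infty\lesssim\sum_\Lambda\min\{1,\Lambda/\Lambda_0\}\Lambda^{-\sigma}\lesssim\Lambda_0^{-\sigma}$.
\end{proof}

We have trivially $|\la f,\cD m(D)f\ra|\lesssim L$. The choice $L=k^{1/2}$ therefore shows that
\begin{equation}\label{theta}
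\Phi(n,\Lambda)\lesssim n^\theta\qquad\text{for all }n\text{ and }\Lambda
\end{equation}
with $\theta=1/2$, which is the averaging lemma of \cite{DLVM}. To improve on it, from now on we take $L=k^{(2+2\beta)/3}$ in case (a) and $L=k^{1-2\alpha+\kappa}$ in case (b). The assumptions of Theorem~\ref{thm:main} ensure that, if $\kappa\in(0,1/3)$ is small enough,
\begin{equation}\label{param}
\mathcal E(k,L)+L^{2-2\sigma}k^{-1-2\beta}+L/k\lesssim k^{-\kappa}.
\end{equation}
In case (a) we have used $\mathcal E(k,L)\lesssim kL^{-1-2\sigma}=L^{2-2\sigma}k^{-1-2\beta}$.

In the next three lemmas we assume \eqref{theta} for some $\theta\in[0,1/2]$. We take $k$ large and $1\le\Lambda\le4L\le k$, and we put $\delta=\Lambda^{-\sigma}$. The first lemma integrates the force against a process with half a derivative in time. For small $\eps>0$ let
\[
w_n=\min\{1,(k/n)^{1/3}\},\qquad z_n=n^\eps\min\{1,k^2n^{-1/4}\}.
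\]
Note that $\sum_nz_n\lesssim k^{9\eps}$ and $\sum_nw_n\max\{n,N\}^{\theta/2}\lesssim k^\eps N^{\theta/2}$ for $N\ge k$.

\begin{lemma}\label{lem:sew}
Let $g$ have frequency $n$, with $\|g\|_2\le n^{-\beta}\min\{1,n/k\}$. Let $G(t)=\tilde\chi(V_t)g(t,X_t)$, where $\tilde\chi\in C_c^\infty(\{|v|<R\})$. Let $0<\tau\le\Lambda/k$ and $\lambda\ge1$, and let $A(t,Z)$ be continuous in $t$ with
\[
|A|\lesssim\delta^2,\qquad\|A(\cdot+s)-A\|_2\lesssim\delta(\lambda s)^{1/2}\quad\text{for }0<s\le\tau .
\]
Then $\Lambda\big|\int_t^{t+\tau}GA\big|\le\delta Y_1+Y_2$, where
\[
\|Y_1\|_2\lesssim k^{\eps-\kappa/2}w_n\tau^{1/2},\qquad
\|Y_2\|_1\lesssim k^{-\kappa/2}\big(k^\eps w_n\lambda^{1/2}+z_n\big)\tau .
\]
If in addition $\|A\|_2\lesssim\delta(\lambda\tau)^{1/2}$, we can take $Y_1=0$.
\end{lemma}

\begin{proof}
Let $I(t,s)=\int_t^{t+s}G$ for $s\le\tau$. By \eqref{param} we have $\Lambda\delta k^{-\beta-1/2}\lesssim k^{-\kappa/2}$, and hence $\Lambda\delta^2k^{-2\beta}s\lesssim k^{-\kappa}$. So Proposition~\ref{prop:kick} gives $|I(\cdot,s)|\le J'+J''$ with
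\begin{equation}\label{scaled}
\Lambda\delta\|J'\|_2\lesssim\frac{k^{\eps-\kappa/2}w_ns^{1/2}}{\log2n},\qquad
\Lambda\delta^2\|J''\|_1\lesssim\frac{k^{-\kappa/2}z_ns}{\log2n}.
\end{equation}
For $s\le1/n$ we can take instead $J''=0$ and $\|J'\|_2\lesssim s\|g\|_2$, which gains a factor $(ns)^{1/2}$. With $s_j=2^{-j}\tau$, comparing successive dyadic Riemann sums gives
\[
\int_t^{t+\tau}GA=A(t)I(t,\tau)+\sum_{j\ge1}\ \sum_{\substack{0<l<2^j\\ l\text{ odd}}}\big[A(t+ls_j)-A(t+(l-1)s_j)\big]I(t+ls_j,s_j).
\]
We pair the increments of $A$ with $J'$ in $L^2\times L^2$ and with $J''$ in $L^\infty\times L^1$. There are $O(\log2n)$ indices with $s_j>1/n$, and the others give a geometric series. Hence $\Lambda$ times the double sum satisfies the bound for $Y_2$, and so does $\Lambda|A|J''$. The remaining term $\Lambda|A|J'$ is of the form $\delta Y_1$. Under the last assumption it satisfies the bound for $Y_2$ as well.
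\end{proof}

Fix $\chi\in C_c^\infty(\{|v|<R\})$ equal to $1$ for $|v|\le R-1$. A \emph{packet} of order $N\ge k$ and shift $y\in\R^d$ is a function
\[
u(t,x,v)=\chi(v)\,(\varphi_N\psi_\Lambda f)(t,x+y,v).
\]
We call it \emph{annular} if $\varphi$ vanishes near the origin. By \eqref{amp} and \eqref{theta},
\begin{equation}\label{packet}
|u|\lesssim\delta,\qquad\|\nabla_xu\|_2^2\lesssim\Lambda N^{1+\theta},\qquad\|u\|_2^2\lesssim N^\theta\,\frac\Lambda N\quad\text{if $u$ is annular}.
\end{equation}
We use the same letter for the process $u(t,Z_t)$.

\begin{lemma}\label{lem:path}
For every $\mu>0$ there is $C$ such that every packet of order $N$ and shift $y$ satisfies
\begin{equation}\label{half}
\|u(\cdot+s)-u\|_2^2\lesssim(1+k|y|)^Ck^\mu N^\theta s\qquad\text{for }0<s\le\Lambda/N .
\end{equation}
\end{lemma}

\begin{proof}
Packets are smooth in $(x,v)$, so we can differentiate them along a trajectory. By \eqref{local},
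\[
\frac{du}{dt}=r+\chi(V)\Big\{\big([\cD,\varphi_N]\psi_\Lambda f\big)(X+y,V)+\big(F(X,V)-F(X+y,V)\big)\cdot\nabla_v\varphi_N\psi_\Lambda f(X+y,V)\Big\}.
\]
Here $r$ collects the terms coming from $\varphi_N\psi_\Lambda S$, from $[v\cdot\nabla_x,\psi_\Lambda]\varphi_Nf$, from $\varphi_N[\cD,\psi_\Lambda]f$ and from $\nabla\chi$. The first is bounded in $L^1$. The others have $L^2$ norm $\lesssim(N^{1+\theta}/\Lambda)^{1/2}$, by \eqref{amp} and \eqref{packet}. Let $\Delta u=u(\cdot+s)-u$. Since $|\Delta u|\lesssim\delta$,
\begin{equation}\label{huber}
|\Delta u|\le Y_1+Y_2/\delta\quad\Longrightarrow\quad\|\Delta u\|_2^2\lesssim\|Y_1\|_2^2+\|Y_2\|_1 .
\end{equation}
The contribution of $r$ to the right-hand side is $\lesssim N^\theta s$, because $s\le\Lambda/N$. The rest of $du/dt$ has $L^2$ norm $\lesssim\Lambda\le k$. This proves \eqref{half} with $\mu=2$.

We show that \eqref{half} with exponent $\mu$ implies \eqref{half} with exponent $\mu/2+C\eps$, where $C$ is absolute. The lemma then follows in finitely many steps. Decompose $U=\sum_nU_n$. If $K_N$ is the kernel of $\varphi_N$, then
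\begin{equation}\label{comm}
[U_n,\varphi_N]h(x)=\int K_N(y')\big(U_n(x)-U_n(x-y')\big)h(x-y')\,dy' .
\end{equation}
For $n\lesssim N$ only the frequencies $\lesssim N$ of $h$ matter in this formula. For $n\gg N$ we treat the two terms of the commutator separately, and in $\varphi_N(U_nh)$ only the frequencies of $h$ comparable to $n$ matter. Therefore the contribution of $U_n$ to $du/dt$ is a superposition of terms
\[
\Lambda\,\tilde\chi(V)\,g(t,X)\,u'(t,Z),
\]
with weights which are integrable and rapidly decreasing in $N|y'|$. In each term $g$ has frequency $n$ and $\|g\|_2\lesssim(1+k|y|+k|y'|)\,n^{-\beta}\min\{1,n/k\}$. The packet $u'$ has shift $y$ or $y-y'$. Either it has order $N$, or $n\gg N$ and it is annular of order $n$.

We apply Lemma~\ref{lem:sew} with $A=\delta u'$ and $\lambda=k^\mu\max\{n,N\}^\theta$, up to polynomial factors in $k|y|$ and $k|y'|$. We take $\tau=s$, unless $u'$ has order $n$ and $s>\Lambda/n$. In that case we divide $[t,t+s]$ into equal intervals of length $\tau\in[\Lambda/(2n),\Lambda/n]$, and on each of them we can take $Y_1=0$ by \eqref{packet}. We integrate in $y'$ and sum over $n$. Up to a power of $1+k|y|$, the totals to be inserted in \eqref{huber} satisfy
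\[
\|Y_1\|_2^2\lesssim k^{C\eps}s,\qquad\|Y_2\|_1\lesssim k^{\mu/2+C\eps}N^{\theta/2}s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:flux}
For every $\eps>0$ and $1\le\Lambda_0\le L$ we have $|\la f,\cD m(D)f\ra|\lesssim k^{(\theta-\kappa)/2+\eps}$.
\end{lemma}

\begin{proof}
We decompose $m$ dyadically in $\eta$. By \eqref{theta}, the part $|\eta|\lesssim k^{1/10}$ contributes $\lesssim k^{3/20}k^{(\theta-1)/2}\le k^{(\theta-\kappa)/2}$. The rest is a sum of $O(\log k)$ real self-adjoint operators $\varphi_k\psi_\Lambda$, where $k^{1/10}\le\Lambda\le4L$ and $\varphi$ vanishes near the origin. For each of them
\[
2\la f,\cD\varphi_k\psi_\Lambda f\ra=\la f,[\cD,\varphi_k]\psi_\Lambda f\ra+\la\varphi_kf,[\cD,\psi_\Lambda]f\ra .
\]
Multiplication by $v$ does not enlarge the spectrum in $\eta$. So in both terms we can localize the first factor to $|\eta|\approx\Lambda$. By \eqref{amp}, \eqref{theta} and \eqref{param}, the last term is $\lesssim(\Lambda k^{\theta-1})^{1/2}\lesssim k^{(\theta-\kappa)/2}$.

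In the other term we insert the factor $\chi(v)^2$. The error is $O(k^{-1})$, because $\Lambda\ge k^{1/10}$ and the kernels in $v$ are Schwartz functions. We decompose $U=\sum_nU_n$ and put $N=\max\{n,k\}$. For $n\ll k$ we use \eqref{comm}, where both copies of $f$ can be localized to $|\xi|\approx k$. For the other $n$ we expand the commutator. One copy of $f$ then carries $\varphi_k$, and the other can be localized to $|\xi|\lesssim N$, and to $|\xi|\approx n$ if $n\gg k$. In all cases we obtain a superposition, as in Lemma~\ref{lem:path}, of integrals
\[
\Lambda\int\tilde\chi\,g\,uu'\,dt\,dx\,dv=C\,\frac\Lambda\tau\int_\R\EE\Big[\int_t^{t+\tau}GA\Big]dt,\qquad A=uu',\quad\tau=\frac\Lambda N .
\]
Here $g$ and $G$ are as in Lemma~\ref{lem:sew}, $u'$ is a packet of order $k$ or $N$, and $u$ is an annular packet of order $N$. By \eqref{packet} and Lemma~\ref{lem:path}, all the assumptions of Lemma~\ref{lem:sew}, including the last one, hold with $\lambda=k^\eps N^\theta$. The sum over $n$ is therefore
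\[
\lesssim k^{-\kappa/2}\sum_n\big(k^{2\eps}w_n\max\{n,k\}^{\theta/2}+z_n\big)\lesssim k^{(\theta-\kappa)/2+9\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:energy} and~\ref{lem:flux} and by \eqref{param}, the bound \eqref{theta} implies
\[
\Phi(k,\Lambda)\lesssim k^{\theta/2-\kappa/3}+\min\{\Lambda,L\}^{-\sigma}.
\]
Starting from $\theta=1/2$, we reach $\theta=0$ in finitely many steps. One more step gives, for some $\kappa'>0$,
\begin{equation}\label{decay}
\Phi(k,\Lambda)\lesssim\min\big\{k/\Lambda,\ k^{-\kappa'}+\Lambda^{-\sigma}\big\}.
\end{equation}

Let $\Lambda\to\infty$. Let $P_v$ and $P_x$ be the multipliers $\rho(\eta/\Lambda)$ and $\rho(\xi/\Lambda^4)$, and put $f^\Lambda=P_xP_vf$. Then
\[
(\partial_t+v\cdot\nabla_x+\cD)f^\Lambda=P_xP_vS+\Lambda^{-1}\nabla_x\cdot(P_x\psi_\Lambda f)+P_x[\cD,P_v]f+[\cD,P_x]P_vf,
\]
where $\psi$ is a multiple of $\nabla\rho$. We multiply by $h=\Gamma'(f^\Lambda)\phi$, where $\Gamma\in C^2$ and $\phi$ is a test function. The chain rule is valid on the left-hand side, and $\la P_xP_vS,h\ra\to\la S,\Gamma'(f)\phi\ra$. It remains to show that the last three terms disappear.

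Denote by $|\cdot|_{1/2}$ the norm of $L^2_{t,v}H^{1/2}_x$. By \eqref{decay},
\[
|f^\Lambda|_{1/2}^2+|P_x\psi_\Lambda f|_{1/2}^2\lesssim1+\Lambda\sum_{k\le2\Lambda^4}\Phi(k,2\Lambda)=o(\Lambda).
\]
Since $|h|_{1/2}\lesssim1+|f^\Lambda|_{1/2}$, the first of the three terms contributes $o(1)$. The second is $O(\Lambda^{-\sigma})$, as in \eqref{amp}. By \eqref{decay} again, the contribution of the third is
\[
\lesssim\Lambda\|(1-P_x)P_vf\|_2+\Lambda\|(1-P_x)h\|_2\lesssim\Lambda\,(\Lambda/\Lambda^4)^{1/2}\to0 .
\]
The case $\Gamma\in C^1$ follows by approximation.
\end{proof}

\section{Nonuniqueness below the critical exponent}\label{sec:non}

It is enough to prove Theorem~\ref{thm:non} for $d=1$, since one can then multiply the solutions by a smooth bump function of $v_2,\dots,v_d$. We shall construct functions which solve the equation except for jumps at finitely many times. At each stage every jump is replaced by many smaller ones.

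We write $u=O_{k,\Lambda}(A)$ if $|\partial_x^i\partial_v^ju|\le C_NAk^i\Lambda^j$ whenever $i+j\le N$. We keep track of the constants $C_N$ in the final proof. The Poisson bracket is $\{u,\Xi\}=\partial_xu\,\partial_v\Xi-\partial_vu\,\partial_x\Xi$.

Fix $\zeta\in C_c^\infty((-4,4))$ equal to $1$ on $[-3,3]$. The \emph{pulse} with integer frequency $k$, duration $\tau$ and strength $\omega$ is the force $-\partial_xW$, where
\[
W(t,x)=\frac Ak\,\zeta\Big(\frac t\tau\Big)\cos\Big(kx-\frac{kt^2}{2\tau}\Big),\qquad A=\omega\Big(\frac k{2\pi\tau}\Big)^{1/2}.
\]
The \emph{label} $(X_t-tV_t,V_t)$ of a trajectory is constant before and after the pulse. For $s\in[0,1]$, let $\Psi_s$ be the area-preserving map which sends the initial label to the final one, under the force $-s\,\partial_xW$. Set
\[
\mu=k\tau,\qquad\Theta=kx+\frac{\mu v^2}2-\frac\pi4,\qquad\Xi=\frac\omega k\cos\Theta .
\]
The next lemma says that $\Psi_s$ is close to the Hamiltonian flow of $\Xi$.

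\begin{lemma}\label{lem:pulse}
Assume that $\omega\mu\le1/r$ and $\mu\ge r^2$, with $r$ large. Then, for $|v|\le5/2$,
\[
\Psi_s-\mathrm{id}=\big(O_{k,1/\omega}(1/k),\ O_{k,1/\omega}(\omega)\big).
\]
The same holds for the map from the labels at any intermediate time to the final ones. Moreover $\partial_s(u\circ\Psi_s)=\{u\circ\Psi_s,\Xi_s\}$ for all smooth $u$, where
\[
\Xi_s-\Xi\circ\Psi_s=O_{k,1/\omega}\big(\omega/(rk)\big).
\]
The constants satisfy $C_N\le C^{N+1}N!$.
\end{lemma}

\begin{proof}
Let $t'=t/\tau$, and write the trajectory with initial label $(x,v)$ as $kX_t=kx+\mu vt'+y(t')$. Then $y=y'=0$ initially, and
\[
y''=s\,\omega\mu\Big(\frac\mu{2\pi}\Big)^{1/2}\zeta(t')\sin(\vartheta+y),\qquad\vartheta=kx+\mu vt'-\frac{\mu t'^2}2 .
\]
We allow $kx$ and $\mu v$ to be complex, within distance $1$ of the real values under consideration. Van der Corput's lemma gives $|\int e^{\pm i\vartheta}h\,dt'|\lesssim\mu^{-1/2}(\sup|h|+\int|h'|)$ on every subinterval of $[-4,4]$. By a continuity argument, $|y|+|y'|\lesssim\omega\mu$. The label changes by $((y-t'y')/k,\ y'/\mu)$. This gives the first assertion without derivatives, for any starting time, and also $\Theta\circ\Psi_s-\Theta=O(1/r)$.

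By the variation of constants formula for Hamiltonian flows, the identity for $\partial_s(u\circ\Psi_s)$ holds with
\[
\Xi_s=\int W(t,X_t)\,dt=\frac\omega k\Big(\frac\mu{2\pi}\Big)^{1/2}\int\zeta(t')\cos(\vartheta+y)\,dt' .
\]
By van der Corput's lemma, removing $y$ changes this by $O(\omega\mu)\,\omega/k$. Without $y$, stationary phase gives $\Xi+O(\mu^{-1/2})\,\omega/k$. All the bounds for derivatives follow from Cauchy's estimates, since $\mu\le1/\omega$.
\end{proof}

We now choose the parameters. Fix $\beta'>\beta$ and $\gamma<(1-2\beta')/3$ such that $\alpha<\gamma/2$ and $\sigma(1-\gamma)<\gamma/2$. This is possible by the assumptions of Theorem~\ref{thm:non}. For $\eps$ small and $k_0$ a large integer, let
\[
k_{q+1}=\lceil k_q^{1+\eps}\rceil,\qquad T_q=k_q^{-\gamma},\qquad\Lambda_q=k_qT_q,\qquad\delta_q=T_q^{1/2}.
\]
A pair $(u^-,u^+)$ of smooth functions on $\T\times\R$ is a \emph{$q$-jump} if $u^+-u^-=\partial_xH+\partial_vK$, where $u^\pm,H,K$ have compact support and, with $O=O_{k_q,\Lambda_q}$,
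\begin{equation}\label{jump}
\partial_xu^\pm=O(\delta_qk_q),\quad\partial_vu^\pm=O(\delta_q\Lambda_q),\quad H=O(\delta_q/k_q),\quad K=O(\delta_q/\Lambda_q).
\end{equation}
This notion is preserved by the free evolution $u\mapsto u(x-tv,v)$ for $|t|\lesssim T_q$. From now on we omit the index $q$ and replace the index $q+1$ by a prime. Put
\[
r=k'/k,\qquad\omega=r^{-\gamma/2}/\Lambda,\qquad\tau=T'/r^2 .
\]
We use pulses with frequency $k'$, duration $\tau$ and strength $\omega$. Note that
\begin{equation}\label{rels}
\omega\delta\Lambda=\delta',\qquad\delta k\le\delta'k',\qquad1\le\omega\Lambda'\le r,\qquad\mu=\Lambda'/r^2 .
\end{equation}
In particular Lemma~\ref{lem:pulse} applies if $\eps$ is small.

\begin{lemma}\label{lem:echo}
Let $(u^-,u^+)$ be a $q$-jump supported in $|v|\le2$, with $H=0$ and $K=O_{k,\Lambda}(\omega\delta')$. Then there is a function $g$ such that $(u^-,g\circ\Psi_1)$ and $(g,u^+)$ are $(q+1)$-jumps, and
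\begin{equation}\label{gradg}
\partial_xg=O_{k',1/\omega}(\delta'k'),\qquad\partial_vg=O_{k',1/\omega}(\delta'/\omega).
\end{equation}
The bound for $|v|$ on the supports increases by at most $C\omega$.
\end{lemma}

\begin{proof}
We take $g=u^+-\partial_x(a\cos\Theta)/k'$, where $a=O_{k,\Lambda}(\delta')$ is chosen below. Then \eqref{gradg} follows from \eqref{rels}, and $(g,u^+)$ is a $(q+1)$-jump. By Lemma~\ref{lem:pulse}, $g\circ\Psi_1$ satisfies \eqref{gradg} too.

We have to write $g\circ\Psi_1-u^-$ as an \emph{admissible divergence} $\partial_xH'+\partial_vK'$, meaning that $H'=O_{k',\Lambda'}(\delta'/k')$ and $K'=O_{k',\Lambda'}(\delta'/\Lambda')$. Its integral is zero. So it suffices to do this up to terms which are $O_{k',\Lambda'}(\delta'/k')$, which we call \emph{negligible}. Indeed, the sum of these terms then has zero integral. We integrate its mean over $\T$ in $v$ and the rest in $x$, and find that it is an admissible divergence.

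\smallskip
{\it Step 1: the model flow.}
Let $D=\partial_v-\tau v\partial_x$, so that $D\Theta=0$ and $\{u,\Xi\}=\omega\sin\Theta\,Du$. The flow of $\Xi$ preserves $\Theta$ and adds $s\omega\sin\Theta$ to $v$ in time $s$. Let $g_s$ be the composition of $g$ with this flow, and let $w_s=g_{1-s}\circ\Psi_s$. Then $w_s$ satisfies \eqref{gradg}. With $G_s=\Xi_s-\Xi\circ\Psi_s$ we have
\[
g\circ\Psi_1-g_1=\int_0^1\{w_s,G_s\}\,ds=\int_0^1\big[\partial_v(G_s\partial_xw_s)-\partial_x(G_s\partial_vw_s)\big]\,ds .
\]
The two fluxes have sizes $\omega\delta'/r\le\delta'/\Lambda'$ and $\delta'/(rk')$, so this divergence is admissible.

\smallskip
{\it Step 2: choice of the amplitude.}
The operator $\omega D$ improves $O_{k,\Lambda}$ bounds by a factor $r^{-\gamma/2}$, and $\omega Du^+=O_{k,\Lambda}(\delta')$. Fix $J$, depending only on $\eps$ and $\gamma$, such that $r^{-\gamma J/2}\le1/k'$. By Taylor's formula, up to a negligible term,
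\[
g_1=\sum_{j\le J}\frac{\sin^j\Theta}{j!}\Big[(\omega D)^ju^++\sin\Theta\,(\omega D)^ja-\frac{\cos\Theta}{k'}(\omega D)^j\partial_xa\Big].
\]
This is a trigonometric polynomial in $\Theta$. Its nonconstant harmonics are of the form $be^{il\Theta}$ with $b=O_{k,\Lambda}(\delta')$. After $J$ integrations by parts in $x$, each of them is an admissible divergence plus a negligible term. The functions $\sin\Theta$ and $\sin^j\Theta\cos\Theta$ have mean zero. Hence the constant harmonic is
\[
u^++\omega D\big[P(\omega D)a+Q(\omega D)\,\omega Du^+\big],
\]
where $P$ and $Q$ are fixed polynomials and $P(0)=1/2$. Let $P^\sharp$ be the Taylor polynomial of $1/P$ of degree $J$, and set
\[
a=-P^\sharp(\omega D)\big[K/\omega+Q(\omega D)\,\omega Du^+\big]=O_{k,\Lambda}(\delta').
\]
Up to a negligible term, the constant harmonic becomes $u^+-DK=u^-+\partial_x(\tau vK)$. The last divergence is admissible because $\tau\omega\le1/k'$.
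\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
{\it Step 1: the iteration.}
At stage $q$ we have a smooth force $E_q$, a function $f_q$, and a family of disjoint subintervals of $[0,1]$ of length $T_q$ on which $E_q=0$. The function $f_q$ solves the equation with force $E_q$, except that it makes a $q$-jump at the right endpoint of each interval. At stage $0$ we take $E_0=0$ and the single interval $[0,T_0]$. We let $f_0=0$ before time $T_0$ and $f_0=\partial_vK$ afterwards, where $K(v)=e^{-1/(1-v^2)}\one_{\{|v|<1\}}$.

Consider an interval of stage $q$, and translate time so that it is $[0,T]$. Let $(u^-,u^+)$ be its jump, brought back to time $0$ by the free evolution. Let $n=\lfloor T/(5T')\rfloor$ and $t_l=(5l-2)T'$ for $1\le l\le n$, and let $\bar t$ be the mean of the $t_l$. Define
\[
K_l=\frac Kn-\frac{t_l-\bar t}{\sum_j(t_j-\bar t)^2}\,(H+\bar tK),\qquad u_l=u^-+\sum_{j\le l}(\partial_v-t_j\partial_x)K_j .
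\]
Then $u_0=u^-$, $u_n=u^+$ and $K_l=O_{k,\Lambda}(\delta/(n\Lambda))=O_{k,\Lambda}(\omega\delta')$. At time $t_l$ the free evolutions of $u_{l-1}$ and $u_l$ differ by $\partial_v[K_l(x-t_lv,v)]$. So Lemma~\ref{lem:echo} applies to them, with $t_l$ as the origin of time.

We add to $E_q$ a pulse centred at each $t_l$, and we define $f_{q+1}$ as follows. It is the free evolution of $u_{l-1}$ until time $t_l-T'$, when it jumps to the free evolution of $g\circ\Psi_1$. It then solves the equation through the pulse, and so becomes the free evolution of $g$. At time $t_l+2T'$ it jumps to the free evolution of $u_l$. Outside the intervals of stage $q$ we keep $f_{q+1}=f_q$. The intervals of stage $q+1$ are $[t_l-2T',t_l-T']$ and $[t_l+T',t_l+2T']$. If $k_0$ is large, all the supports stay in $|v|\le2$.

\smallskip
{\it Step 2: convergence.}
Let $C_{q,N}$ be the constants in \eqref{jump}. The pulses do not depend on them, and the construction is linear in $(u^\pm,H,K)$. One stage takes a bounded number of derivatives, and it multiplies and composes with a bounded number of analytic functions which satisfy uniform Cauchy estimates at the relevant scales. By the formulas of Leibniz and Fa\`a di Bruno,
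\[
C_{q+1,N}\le e^{C(N+1)^2}C_{q,N+C},
\]
where $C$ is independent of $q$. Since $C_{0,N}\lesssim e^{CN^2}$, for fixed $N$ we get $\log C_{q,N}=O(1+q^3)$, that is, $C_{q,N}=k_q^{o(1)}$.

At all times $f_{q+1}-f_q=O_{k',\Lambda'}(\delta)$. During the pulses this follows from \eqref{gradg} and Lemma~\ref{lem:pulse}. Moreover, the pulses have amplitude $A\lesssim r^2(k')^{-(1-3\gamma)/2}$. If $\eps$ is small, $\delta(k')^\alpha$, $\delta(\Lambda')^\sigma$ and $A(k')^{\beta'}$ are therefore bounded by a negative power of $k$. Hence $E_q\to E$ in $C([0,1];C^{\beta'})$, and $f_q$ converges uniformly to a function $f$ with the required H\"older bound. Note that $C^{\beta'}\subset C^\beta\cap H^\beta$.

There are at most $1/T_q$ jumps at stage $q$. Their total contribution to the weak formulation is $\lesssim k_q^{o(1)}\delta_q/(T_q\Lambda_q)=k_q^{3\gamma/2-1+o(1)}$, which tends to zero. So $f$ is a solution supported in $|v|\le2$, with $f(0)=0$, $f(1)\ne0$ and $\int f(t)\,dx\,dv=0$.

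\smallskip
{\it Step 3: positivity.}
We add a background which varies only where particles are faster than all the waves. Consider a trajectory of $E_q$, for as long as $|V|\ge5$. During a pulse the phase $k'(X_t-t^2/(2\tau))$ has derivative $k'(V_t-t/\tau)$, and $|V_t-t/\tau|\ge1$. We integrate by parts once, and a second time in the terms which do not contain $\dot V$. This shows that $\int\partial_xE_q(t,X_t)\,dt$ is $O(A)$ over part of a pulse and $O(A^2\tau+A/(k'\tau))$ over a whole pulse. The same bounds hold for $\int E_q(t,X_t)\,dt$. Each stage has at most $1/T'$ pulses, so it contributes $O(A+Ar^2(k')^{2\gamma-1})=O(A)$.

Consequently, for $k_0$ large, every trajectory with $|V_0|\ge6$ satisfies $|V_t-V_0|\le1/2$, and $G(t)=\int_0^t\partial_xE_q(s,X_s)\,ds$ satisfies $|G|\le1$. If $(y,w)$ solves the linearized equation along it, then $y$ and $z=w-Gy$ solve
\[
\dot y=z+Gy,\qquad\dot z=-G(z+Gy).
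\]
So the differential of the flow and its inverse are bounded along these trajectories, uniformly in $q$.

Take a smooth datum $h_0(v)\ge0$, equal to $1$ for $|v|\le7$ and to $0$ for $|v|\ge8$. The corresponding solutions with forces $E_q$ are uniformly Lipschitz. They equal $1$ for $|v|\le5$ and vanish for $|v|\ge9$. A subsequence converges uniformly to a solution $h$ with force $E$, which has the same properties and constant $L^2$ norm. The solution $\tilde h=h+f/\|f\|_\infty$ is nonnegative, has the same initial datum as $h$, and satisfies
\[
\|\tilde h(1)\|_2^2-\|\tilde h(0)\|_2^2=\|f(1)\|_2^2/\|f\|_\infty^2>0 .
\]
This proves the theorem. Reversing time and velocity gives a solution whose $L^2$ norm decreases.
\end{proof}

\end{document}
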